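\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\res}{res}

\begin{document}
\title{The classification of nondynamical r-matrix structures of the elliptic Ruijsenaars-Schneider model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the Lax operators of the $N$-particle elliptic Ruijsenaars-Schneider model which obey a Sklyanin bracket with a nondegenerate numerical r-matrix. For $N\ge3$, and for $N=2$ with r-matrices of difference form, there is exactly one class for each residue $d$ prime to $N$. Each class is obtained from Ruijsenaars' Lax operator by an explicit similarity transformation. Transformations depending only on the coordinates give just the known class $d=1$ and its transpose. The other classes, which exist for $N=5$ and all $N\ge7$, need a momentum-dependent gauge.
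\end{abstract}

\section{Introduction}

The Ruijsenaars-Schneider (RS) model [1] is an integrable system of $N$ relativistic particles on a line, with the Calogero-Moser (CM) model as its nonrelativistic limit. It is tied to the motion of solitons and, after quantization, to the Macdonald operators. The rational, hyperbolic and trigonometric models are all limits of the elliptic one, which is the subject of this paper.

The r-matrix of Ruijsenaars' Lax operator depends on the dynamical variables [2]. Hou and Yang removed this dependence by a similarity transformation, first for $N=2$ [3] and then for every $N$ [4]. Their Lax operator is the classical limit of the L-operator studied by Hasegawa [5], and it identifies the RS model with a relativistic top [6]. The gauge matrix in these works depends only on the coordinates, and it produces one particular r-matrix. The converse question is which numerical r-matrices a given model admits. Feh\'er and Pusztai [7] answered it for the degenerate CM models, without spectral parameter and for coordinate-dependent gauges. We know of no answer for the elliptic RS model, or for gauges which involve the momenta.

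Our purpose is to answer this question for the elliptic RS model. Belavin's r-matrices $r^{(d)}$ [8,9] are labelled by the integers $0<d<N$ prime to $N$. We construct a Lax operator for each of them (Theorem 1). We then prove that, in any gauge, there are no other nondegenerate structures (Theorem 2, the main result). Finally we show that coordinate gauges give exactly $d=1$ and $d=N-1$, with no assumption on the r-matrix (Theorem 3).

The construction follows the idea of the symplectic Hecke correspondence [10,11], in which modifications of a bundle relate systems of different degrees. Together with the geometric description of the Sklyanin bracket by Hurtubise and Markman [12], that idea makes Theorem 1 natural to expect. What we add there is the explicit gauge, its invertibility and a direct proof of the bracket. We also borrow from [12] the idea that a finite-dimensional phase space limits the singularities of a Lax operator. A residue formula like Eq.(\ref{Om}) was used for the rational bracket in [13].

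\section{Review of the RS model}

Let ${\rm Im}\,\tau>0$, $\Lambda=\Z+\tau\Z$ and $\Sigma=\C/\Lambda$. Let $\sigma(u)$ be the odd theta function, so that
\[
\sigma(u+1)=-\sigma(u),\qquad \sigma(u+\tau)=-e^{-\pi i\tau-2\pi iu}\sigma(u),
\]
and put $\xi=\sigma'/\sigma$. Throughout, the coupling constant $\gamma$ satisfies
\begin{equation}\label{gen}
m\gamma\notin\Lambda,\qquad m=1,\dots,N .
\end{equation}
The variables are complex, with $\{p_i,q_j\}=\delta_{ij}$ and $q_{ij}=q_i-q_j$. We take the Lax operator in the form used in [3,4], multiplied by $\sigma(\gamma)$:
\begin{equation}\label{LR}
L_R(u)^i_j=\frac{\sigma(\gamma)\sigma(u+\gamma+q_{ji})}{\sigma(u)\sigma(\gamma+q_{ji})}\,b_j,\qquad
b_j=e^{p_j}\prod_{k\ne j}\frac{\sigma(q_{jk}+\gamma)}{\sigma(q_{jk})}.
\end{equation}
Its characteristic polynomial generates the integrals of motion [1]:
\begin{gather}\label{char}
\det(\lambda-L_R(u))=\sum_{m=0}^N(-1)^m\lambda^{N-m}\frac{\sigma(u+m\gamma)}{\sigma(u)}H_m,\\
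H_m=\sum_{|I|=m}\ \prod_{j\in I}e^{p_j}\prod_{j\in I,\,k\notin I}\frac{\sigma(q_{jk}+\gamma)}{\sigma(q_{jk})}.\notag
\end{gather}
We work in the centre of mass frame. The phase space $\mathcal P$ is given by $\sum p_j=\sum q_j=0$ and $q_{ij},\,q_{ij}+\gamma\notin\Lambda$ for $i\neq j$. It is connected, has dimension $2N-2$, and carries the form $\omega=\sum\delta p_j\wedge\delta q_j$. Here $\delta$ is the differential at fixed $u$. On $\mathcal P$ we have $H_0=H_N=1$. All brackets below extend to the full phase space by homogeneity in the $e^{p_j}$.

With $Q=\diag(e^{2\pi iq_j})$,
\[
L_R(u+1)=L_R(u),\qquad L_R(u+\tau)=e^{-2\pi i\gamma}QL_R(u)Q^{-1}.
\]
The residue at $u=0$ has rank one, and its image is spanned by $\mathbf 1=(1,\dots,1)^t$. If $H_1\ne0$, this residue has a simple nonzero eigenvalue. Near $u=0$ we may then write
\begin{equation}\label{loc}
L_R=\Psi K\Psi^{-1},\qquad K=\diag(\lambda(u),K'(u)).
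\end{equation}
Here $\lambda$ has a simple pole, while $\Psi$ and the block $K'$ are holomorphic and invertible. The first column $\psi$ of $\Psi$ satisfies $\psi(0)=\mathbf 1$.

\section{The new Lax representations and their nondynamical r-matrices}

We begin with the theta functions. Fix $0<d<N$ prime to $N$, and put $\epsilon=e^{2\pi i/N}$. In a basis $|m\rangle$, $m\in\Z/N\Z$, let
\[
A|m\rangle=(-1)^d\epsilon^{dm}|m\rangle,\qquad B|m\rangle=|m-1\rangle,\qquad AB=\epsilon^{-d}BA .
\]
For $s=0,\dots,d-1$ define
\[
\vartheta_s(u)=\sum_{m\in\Z}\exp\pi i\Big\{(d+2s)(m\tau+u)+\frac dN(m^2\tau+2mu)-\frac mN(N+d-1)\Big\}|m\rangle .
\]
Comparison of Fourier coefficients shows that these vectors are a basis of the entire solutions of
\begin{equation}\label{mult}
\vartheta(u+1)=A\vartheta(u),\qquad \vartheta(u+\tau)=\chi(u)B\vartheta(u),
\end{equation}
where $\chi(u)=\exp\frac{\pi i}N(N+d-1-d\tau-2du)$.

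The new Lax operator is
\begin{equation}\label{Ld}
L^{(d)}(u)=g(u)L_R(u)g^{-1}(u),
\end{equation}
where the $j$-th column of $g(u)$ is $\sum_s c_{sj}\,\vartheta_s(u+Nq_j/d)$. The $Nd$ coefficients $c_{sj}$ are fixed by the condition
\begin{equation}\label{sys}
g(u)L_R(u)^{d-1}\mathbf 1=O(u),\qquad u\to0 .
\end{equation}
This is a system of $Nd$ homogeneous linear equations. We shall see that its corank is generically one, so the $c_{sj}$ are cofactors of its matrix. They are polynomials in the $e^{p_j}$.

The r-matrix is Belavin's. With $T_{ab}=A^aB^b$ and $w_{ab}=d(a+b\tau)/N$,
\[
r^{(d)}(u)=\frac1N\sum_{\substack{0\le a,b<N\\(a,b)\ne(0,0)}}e^{-2\pi idbu/N}\,
\frac{\sigma'(0)\sigma(u-w_{ab})}{\sigma(u)\sigma(-w_{ab})}\;T_{ab}\otimes T_{ab}^{-1}.
\]
It is the unique $sl_N\otimes sl_N$-valued function with simple poles only on $\Lambda$ such that
\begin{equation}\label{rchar}
r(u+1)=A_1r(u)A_1^{-1},\quad r(u+\tau)=B_1r(u)B_1^{-1},\quad \res_{u=0}r=P-\tfrac1N .
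\end{equation}
Here $P$ is the permutation, and the subscripts $1,2$ refer to tensor factors.

\begin{theorem}
For every $N\ge2$ and every $0<d<N$ prime to $N$, Eqs.(\ref{Ld}) and (\ref{sys}) define a Lax operator on a dense open subset of $\mathcal P$, and
\begin{equation}\label{main}
\{L^{(d)}_1(u),L^{(d)}_2(v)\}=[r^{(d)}_{12}(u-v),L^{(d)}_1(u)L^{(d)}_2(v)] .
\end{equation}
\end{theorem}

For $d=1$ one recovers the operator of [3,4,5]. Let $\Phi(u)$ have columns $\vartheta_0(u+Nq_j)$. Comparing multipliers and zeros in each $x_j$ gives
\[
\det\big(\vartheta_0(u+Nx_j)\big)_j={\rm const}\cdot\sigma\Big(u+\sum x_j\Big)\prod_{i<j}\sigma(x_i-x_j).
\]
Put $\Delta=\diag(\prod_{k\ne j}\sigma(q_{jk}))$ and $e^p=\diag(e^{p_j})$. Cramer's rule gives
\begin{equation}\label{fact}
L_R=Ce^p,\qquad C(u)=\Delta\Phi^{-1}(u)\Phi(u+N\gamma)\Delta^{-1}.
\end{equation}
So $g=\Phi\Delta^{-1}$ solves Eq.(\ref{sys}), and $L^{(1)}(u)=\Phi(u+N\gamma)e^p\Phi^{-1}(u)$.

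To prove Theorem 1 we introduce the phase space $\mathcal T_d$ of the top. It consists of the meromorphic matrices with
\[
L(u+1)=AL(u)A^{-1},\quad L(u+\tau)=e^{-2\pi i\gamma}BL(u)B^{-1},\quad \det L=\frac{\sigma(u+N\gamma)}{\sigma(u)},
\]
whose poles lie on $\Lambda$, are simple and have residues of rank one.

Expand $L$ in the $T_{ab}$. Since $N\gamma\notin\Lambda$, a matrix with these multipliers and simple poles on $\Lambda$ is determined by its residue $S$ at $0$, and $S$ is arbitrary. For $S$ of rank one, the condition on $\det L$ sets a homogeneous polynomial in $S$ equal to $1$. Hence $\mathcal T_d$ is smooth of dimension $2N-2$, and the image and kernel of $S$ are local coordinates on it.

\begin{proposition}
On a dense open set $\mathcal P_d\subset\mathcal P$, the solution of Eq.(\ref{sys}) is unique up to a factor, $\det g=\kappa\,\sigma(u)^d$ with $\kappa\ne0$, and $L^{(d)}\in\mathcal T_d$. The image of $\mathcal P_d$ is dense in $\mathcal T_d$.
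\end{proposition}

\begin{proof}
Let $H_1\neq0$. By Eq.(\ref{loc}), $L_R^{d-1}\mathbf 1=\lambda^{d-1}(1+O(u))\psi+O(u)$. So Eq.(\ref{sys}) means $g\psi=O(u^d)$, that is,
\begin{equation}\label{mod}
g\Psi=\Psi^{(d)}D^d,\qquad D=\diag(u,1,\dots,1),
\end{equation}
with $\Psi^{(d)}$ holomorphic. We have $g(u+1)=Ag(u)$ and $g(u+\tau)=\chi Bg(u)Q^{-1}$. Thus $\det g$ has the multipliers of $\sigma^d$, and it equals $\kappa\sigma^d$. If $\kappa\ne0$, then $\Psi^{(d)}$ is invertible and $L^{(d)}=\Psi^{(d)}K(\Psi^{(d)})^{-1}$ near $0$. Hence $L^{(d)}\in\mathcal T_d$.

For the remaining claims we use bundles on $\Sigma$. By Atiyah's results [14], a simple bundle is stable, and a stable bundle is determined by its rank and determinant. The bundle $W$ with multipliers (\ref{mult}) is simple, hence stable, of degree $d$. Let $\mathcal L$ be the line bundle with multipliers $(1,e^{-2\pi i\gamma})$. A \emph{pair} is a bundle $V$ of rank $N$ with a meromorphic map $L:V\to V\otimes\mathcal L$ which has the poles and the determinant required in $\mathcal T_d$.

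The characteristic polynomial of a pair has the form (\ref{char}) for some $H\in\C^{N-1}$. It defines a curve $\Gamma_H$ in a ruled surface over $\Sigma$. This curve meets $\lambda=\infty$ transversally at a single point $P_\infty$. It is reduced and irreducible. Indeed, otherwise the polynomial would have a monic factor whose coefficients are holomorphic sections of $\mathcal L,\mathcal L^2,\dots$. These vanish by Eq.(\ref{gen}), contradicting $\det L\not\equiv0$.

We need two known facts.
\begin{itemize}
\item Pairs with an integral spectral curve correspond, by direct image, to torsion-free sheaves of rank one on that curve [15]. Near $u=0$ one applies this to the holomorphic matrix $(L-c)^{-1}$, with $c$ a generic constant.
\item For a flat projective family of integral curves on a smooth surface, such sheaves of a fixed degree are parametrized by a scheme which is flat over the base and has irreducible fibres [16].
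\end{itemize}
Therefore the pairs of degree $0$ form an irreducible variety $\mathcal M$. Twisting the sheaf by $dP_\infty$ identifies $\mathcal M$ with the variety of pairs of degree $d$. For $H_1\ne0$ it replaces $V$ by $V^{(d)}=V+\mathcal O\,u^{-d}\psi$.

Consider two open subsets of $\mathcal M$. On the first, $V$ is a sum of line bundles with multipliers $(1,e^{2\pi iq_j})$, where $q_{ij},q_{ij}+\gamma\notin\Lambda$ for $i\ne j$, and the residue of $L$ has no zero entry. The entries of $L$ are then fixed by their residues. So, up to a twist by a line bundle of degree zero, these are exactly the pairs (\ref{LR}). On the second subset $V^{(d)}$ is stable. Up to the same twist, these are the points of $\mathcal T_d$.

The second subset is not empty. For $a\in\Sigma$, consider the bundles $U$ of rank $N$ and degree $d+1$ which contain a stable subsheaf $U_a$ with quotient of length one at $a$. This condition is open, and it holds for an elementary extension of $W$. Any two bundles of the same rank and degree lie in an irreducible family, so one $U$ serves for both $a=0$ and $a=-N\gamma$. Comparing determinants gives $U_0\simeq U_{-N\gamma}\otimes\mathcal L$. The identity of $U$, suitably rescaled, is then a pair on the stable bundle $U_{-N\gamma}$.

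The two subsets thus meet in a dense open subset of $\mathcal M$. Hence, on a nonempty open subset of $\mathcal P$, the bundle $V^{(d)}$ is stable with determinant $\det W$. There the solutions of Eq.(\ref{sys}) form the space ${\rm Hom}(V^{(d)},W)$, which is spanned by an isomorphism. By analytic continuation, the corank is one and $\kappa\neq0$ off a proper analytic subset of $\mathcal P$.

Finally, every point of $\mathcal T_d$ is a limit of points of the intersection. A stable bundle with fixed determinant does not deform, so after small twists these points lie in $\mathcal T_d$ and converge there. They belong to the image of $\mathcal P_d$.
\end{proof}

Near each of the points $a=0$ and $a=-N\gamma$, the Smith form of $L\in\mathcal T_d$ is constant. So we can write $\delta L=XL-LY$ with matrix one-forms $X,Y$ holomorphic at $a$. Define
\begin{equation}\label{Om}
\Omega=\frac12\sum_{a=0,\,-N\gamma}\ \res_{u=a}\ \tr(X\wedge LYL^{-1}).
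\end{equation}
Two choices differ by holomorphic $X',Y'$ with $X'=LY'L^{-1}$. This changes the trace only by holomorphic terms, so $\Omega$ is well defined.

\begin{proposition}
The form $\Omega$ is nondegenerate on $\mathcal T_d$, and its inverse is the bracket (\ref{main}).
\end{proposition}

\begin{proof}
Let $f=\tr(ZL(v))$, with $Z$ constant and $v$ a regular point. The right side of Eq.(\ref{main}) assigns to $f$ the vector $\{L,f\}=X_fL-LY_f$, where
\begin{equation}\label{XY}
X_f(u)=\tr_2\big(r_{12}(u-v)(L(v)Z)_2\big),\quad Y_f(u)=\tr_2\big(r_{12}(u-v)(ZL(v))_2\big).
\end{equation}
This vector is tangent to $\mathcal T_d$: the poles at $u=v$ cancel, and $X_f,Y_f$ are traceless and regular at $0$. For any tangent vector $\dot L$, discarding holomorphic terms in Eq.(\ref{Om}) gives
\[
\Omega(\{L,f\},\dot L)=-\frac12\sum_{a}\res_{u=a}\tr\big(X_f\dot LL^{-1}+Y_fL^{-1}\dot L\big).
\]
The trace is an elliptic function whose only other pole is $v$. Since $\tr(L^{-1}\dot L)=0$, its residue there is $2\tr(Z\dot L(v))$. Hence $\Omega(\{L,f\},\cdot)=\delta f$. The forms $\delta f$ span the cotangent space, which proves the claim.
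\end{proof}

\begin{proof}[Proof of Theorem 1]
Since $\dim\mathcal P=\dim\mathcal T_d$, it suffices to show that $L^{(d)}$ pulls $\Omega$ back to $\omega$.

\emph{The case $d=1$.} Put $M=\Phi(u+N\gamma)e^p$, $\alpha=\Phi^{-1}\delta\Phi$ and $\beta=e^{-p}\alpha(u+N\gamma)e^p$. Then
\[
\delta L^{(1)}=M(\beta+\delta p-\alpha)\Phi^{-1}.
\]
Near $0$ write $\delta\Phi=x\Phi-\Phi y$ with $x,y$ holomorphic, and put $\tilde y=e^{-p}y(u+N\gamma)e^p$. We may take $X=M\hat XM^{-1}$ and $Y=\Phi\hat Y\Phi^{-1}$, where
\begin{align*}
\hat X&=\beta+\delta p+y,& \hat Y&=\alpha+y&&\text{near }0,\\
\hat X&=\beta+\tilde y,& \hat Y&=\alpha-\delta p+\tilde y&&\text{near }-N\gamma .
\end{align*}
The trace in Eq.(\ref{Om}) is $\tr(\hat X\wedge\hat Y)$. The terms with $y$ and $\tilde y$ cancel between the two points, leaving
\[
\Omega=\res_{u=0}\tr(\delta p\wedge\alpha)+\frac12\sum_a\res_{u=a}\tr(\beta\wedge\alpha).
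\]
Now $\alpha(u+1)=\alpha(u)$ and $\alpha(u+\tau)=Q\alpha(u)Q^{-1}-2\pi i\,\delta q$. Thus $\alpha_{jj}=\xi(u)\delta q_j+\eta_j$ with $\eta_j$ independent of $u$, and the first term is $\omega$. In $\tr(\beta\wedge\alpha)$ the products of off-diagonal entries are elliptic. So are the diagonal products $(\xi(u+N\gamma)-\xi(u))\,\delta q_j\wedge\eta_j$. The second term therefore vanishes.

\emph{General $d$.} Write $L=L^{(1)}$ and $L'=L^{(d)}=GLG^{-1}$, where $G$ is the ratio of the two gauge matrices. Put $\theta=G^{-1}\delta G$. Then $\delta L'=X'L'-L'Y'$ with
\[
X'=G(X+\theta)G^{-1},\qquad Y'=G(Y+\theta)G^{-1}.
\]
These forms are holomorphic at $-N\gamma$. At $0$ choose
\[
Y=\delta\Psi^{(1)}(\Psi^{(1)})^{-1},\qquad X=Y+\Psi^{(1)}\delta K\,K^{-1}(\Psi^{(1)})^{-1}.
\]
By Eq.(\ref{mod}), $G\Psi^{(1)}=\Psi^{(d)}D^{d-1}$. So $X',Y'$ are given by the same formulas with $\Psi^{(d)}$, and they are holomorphic at $0$ too. Expanding, and using $\delta L=XL-LY$, we get
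\begin{gather*}
\tr(X'\wedge L'Y'L'^{-1})-\tr(X\wedge LYL^{-1})=\Xi+\tr(Y'\wedge X')-\tr(Y\wedge X),\\
\Xi=\tr\big(\theta\wedge(L\theta L^{-1}-\delta L\,L^{-1}-L^{-1}\delta L)\big).
\end{gather*}
The matrix $Q$ cancels from the multipliers of $G$, so they are numerical. Hence $\Xi$ is elliptic, with poles only at $0$ and $-N\gamma$. Its residues add up to zero, and $L^{(d)}$ and $L^{(1)}$ give the same form $\omega$.
\end{proof}

\section{The classification of the nondynamical r-matrix structures}

By a \emph{nondynamical Lax operator} of the RS model we mean a matrix $L(u;x)$ with the following properties. It is holomorphic for $u$ in a disc $\mathcal D$ and $x$ in a connected open set $\mathcal U\subset\mathcal P$. It has the characteristic polynomial (\ref{char}). It satisfies
\begin{equation}\label{Skl}
\{L_1(u),L_2(v)\}=[r_{12}(u,v),L_1(u)L_2(v)]
\end{equation}
for some meromorphic $r(u,v)$ independent of $x$.

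This covers every gauge transform of $L_R$ obeying Eq.(\ref{Skl}), however it depends on $u$, $p$ and $q$. We assume neither periodicity, nor antisymmetry, nor the Yang-Baxter equation. As usual, $r$ is called \emph{nondegenerate} if its component in $sl_N\otimes sl_N$ is a nondegenerate tensor for generic $u,v$. Some such condition is needed: the companion matrix of the polynomial (\ref{char}) satisfies Eq.(\ref{Skl}) with $r=0$.

\begin{theorem}
Let $L$ be a nondynamical Lax operator with nondegenerate $r$. If $N=2$, suppose that $r$ depends only on $u-v$. Then, after shrinking $\mathcal D$ and $\mathcal U$,
\begin{align}
L(u;x)&=h(u)\,L^{(d)}(u;\varphi(x))\,h^{-1}(u),\notag\\
r(u,v)&=c\,h_1(u)h_2(v)\,r^{(d)}(u-v)\,h_1^{-1}(u)h_2^{-1}(v)+{\rm scalar}.\label{class}
\end{align}
Here $0<d<N$ is prime to $N$, $c\neq0$ is a constant, $h(u)$ is a numerical matrix, and $\varphi:\mathcal U\to\mathcal P_d$ satisfies $H_m\circ\varphi=H_m$ and $\varphi^*\omega=c\,\omega$. Different $d$ give r-matrices which are not related by Eq.(\ref{class}).
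\end{theorem}

By Theorem 1, all such data conversely give nondynamical Lax operators. The number of classes is therefore Euler's function of $N$.

We use the Belavin-Drinfeld theorem [9] (see also [17]) in the following form. Let $r(u,v)\in sl_N\otimes sl_N$ be a nondegenerate antisymmetric solution of the classical Yang-Baxter equation. Locally, a conjugation by $h(u)\otimes h(v)$ and a change of parameter $z=z(u)$ turn it into a function $\rho(z-z')$. No change of parameter is needed if $r$ depends only on $u-v$. The function $\rho$ has a simple pole at $0$ with residue proportional to $P-1/N$. It is rational in $z$, rational in some $e^{kz}$, or elliptic. In the last case its poles are simple and form a lattice $\Lambda'$, and
\[
\rho(z+\ell)=(\Ad I_\ell\otimes1)\rho(z),\qquad \ell\in\Lambda'.
\]
For a basis of $\Lambda'$, the two matrices $I_\ell$ are conjugate, up to scalars, to $A,B$ for some $d$.

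\begin{proof}[Proof of Theorem 2]
We take $\mathcal D$ small and $L$ invertible on it, and we may suppose $H_1H_{N-1}\ne0$ on $\mathcal U$.

\emph{Step 1: the Yang-Baxter equation.} The curve $\Gamma_H$ is irreducible, and only one of its branches has a pole at $u=0$. So no ratio of two distinct eigenvalues of $L(u)$ is independent of $u$. It follows that $L_1(u)L_2(v)$ and $L_1(u)L_2(v)L_3(w)$ generically have simple spectrum.

Let $\mathfrak c_u$ be the commutant of the matrices $L(u;x)$, $x\in\mathcal U$. A tensor commuting with $L_1(u)L_2(v)$ for all $x$ is diagonal in the product eigenbasis. So it commutes with each factor, and it lies in $\mathfrak c_u\otimes\mathfrak c_v$. The same holds for three factors.

Let $J\in\mathfrak c_u$. By Eq.(\ref{Skl}), $[J_1,r]$ commutes with $L_1L_2$, so it lies in $\mathfrak c_u\otimes\mathfrak c_v$. In an eigenbasis of $L(u;x)$ the algebra $\mathfrak c_u$ is diagonal, whereas a commutator with $J$ has zero diagonal. Hence $[J_1,r]=0$, and nondegeneracy makes $J$ a scalar. Thus $\mathfrak c_u=\C$ for generic $u$.

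Since $\det L(v)$ does not depend on $x$, Eq.(\ref{Skl}) gives $[\tr_2r,L(u)]=0$. So $\tr_2r$ is a scalar, and likewise $\tr_1r$. After subtracting a scalar, $r\in sl_N\otimes sl_N$. The antisymmetry of the Poisson bracket shows that $r_{12}(u,v)+r_{21}(v,u)$ commutes with $L_1L_2$. It is a traceless scalar, so it vanishes. The Jacobi identity now shows that
\[
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]
\]
commutes with $L_1L_2L_3$, and it vanishes for the same reason. By the Belavin-Drinfeld theorem we may assume $r=\rho(z-z')$.

\emph{Step 2: continuation of $L$.} Fix $x$. Let $\mathcal E$ be the space of formal linear combinations $f$ of the functions $\tr(ZL(z'))$, $z'\in\mathcal D$. Define $X_f,Y_f$ by Eq.(\ref{XY}) with $\rho$ in place of $r$, so that $\{L,f\}=X_fL-LY_f$. The condition $\delta f(x)=0$ defines a subspace $\mathcal E_0$ with
\begin{equation}\label{key}
{\rm codim}\,\mathcal E_0\le2N-2,\qquad X_f=LY_fL^{-1}\quad(f\in\mathcal E_0).
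\end{equation}

Take finitely many points $a_i$ at which all $Y_f$ are regular, no two differing by a pole of $\rho$. \emph{The finite jets of $Y_f$ at these points take arbitrary $sl_N$-values as $f$ runs over $\mathcal E$.} Indeed, a linear relation among the jets reads
\[
\sum_i\res_{z=a_i}\tr_1\big(\mu_i(z)_1\,\rho_{12}(z-z')\big)=0,\qquad z'\in\mathcal D,
\]
for some traceless principal parts $\mu_i$. Continue this in $z'$. The principal part of the left side at $a_i$ is a nonzero multiple of $\mu_i$, so every $\mu_i$ vanishes.

Apply this to $2N-1$ points. By Eq.(\ref{key}), the values of the $Y_f$ with $f\in\mathcal E_0$ span $sl_N$ at one of them at least. So Eq.(\ref{key}) expresses $\Ad L(z)$ as a ratio of two matrices built from the $X_f$ and the $Y_f$. Consequently $\Ad L$, and with it $L/\tr L$, is a rational function on a compact curve $\Sigma'$. This curve is the sphere with coordinate $z$ or $e^{kz}$ in the first two Belavin-Drinfeld cases, and it is $\C/N\Lambda'$ in the third.

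\emph{Step 3: the r-matrix is elliptic.} By Eq.(\ref{char}), the following are rational functions on $\Sigma'$:
\begin{align*}
y&=\frac{\tr L\,\tr L^{-1}}{H_1H_{N-1}}=\frac{\sigma(u+\gamma)\sigma(u+(N-1)\gamma)}{\sigma(u)\sigma(u+N\gamma)},\\
\tilde y&=\frac{(\tr L)^N}{H_1^N\det L}=\frac{\sigma(u+\gamma)^N}{\sigma(u)^{N-1}\sigma(u+N\gamma)} .
\end{align*}
On $\Sigma$ the function $y$ has degree two, with poles at $0$ and $-N\gamma$. The function $\tilde y$ has poles of orders $N-1$ and $1$ at these points. For $N\ge3$ it is therefore not a function of $y$, so $y$ and $\tilde y$ generate the function field of $\Sigma$. Hence $z\mapsto u$ extends to a nonconstant holomorphic map $\Sigma'\to\Sigma$. This forces $\Sigma'$ to be elliptic and $u$ to be affine in $z$. For $N=2$ we already have $z=u$, and $y$ is not rational in $u$ or $e^{ku}$.

In both cases $\rho$ is elliptic, and we may take $z=u$. A shift by $\ell\in\Lambda'$ conjugates $X_f$ and $Y_f$ by $I_\ell$, so it conjugates $L/\tr L$ by $I_\ell$. Thus $y$ is $\Lambda'$-periodic. Having degree two, it has no periods outside $\Lambda$. Therefore $\Lambda'\subset\Lambda$.

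\emph{Step 4: the singularities of $L$.} Since $\tr L=H_1\sigma(u+\gamma)/\sigma(u)$, the matrix $L$ is meromorphic on $\C$. Let $n_1\le\dots\le n_N$ be the exponents of its Smith form at a point $a$. For a holomorphic germ $Y$, holomorphy of $LYL^{-1}$ amounts to
\[
\nu(a)=\sum_{i<j}(n_j-n_i)=\sum_{k=1}^{N-1}k(N-k)(n_{k+1}-n_k)
\]
independent linear conditions. Points with $\nu(a)>0$ lie outside $\mathcal D+\Lambda'$, so all $X_f,Y_f$ are regular there. Eq.(\ref{key}) and the statement on jets give
\[
\sum_{a\in\C/\Lambda'}\nu(a)\le2N-2 .
\]
The sum $\sum n_i$ is the order of $\det L$. It equals $-1$ on $\Lambda$, $+1$ on $-N\gamma+\Lambda$, and $0$ elsewhere. On the first two sets the $n_i$ cannot all be equal, so $\nu\ge N-1$ there. These points alone contribute at least $(2N-2)[\Lambda:\Lambda']$. Hence $\Lambda'=\Lambda$, $\nu=N-1$ at $0$ and $-N\gamma$, and $\nu=0$ elsewhere. The exponents must then be $(-1,0,\dots,0)$ at $0$, $(0,\dots,0,1)$ at $-N\gamma$, and zero elsewhere.

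After a constant conjugation, $I_1=A$ and $I_\tau=B$ for some $d$. By Eq.(\ref{rchar}), $\rho=c\,r^{(d)}$. The scalar multipliers of $L$ are those of its trace. We conclude that $L(\cdot\,;x)\in\mathcal T_d$.

\emph{Step 5: the map $\varphi$.} The map $\mathcal U\to\mathcal T_d$ just obtained is Poisson for $c$ times the nondegenerate bracket of Proposition 2. The dimensions agree, so it is a local isomorphism. By Proposition 1 its image meets the image of $L^{(d)}$. Composing it with a local inverse of $L^{(d)}$ gives $\varphi$.

\emph{Step 6: different $d$ are inequivalent.} Suppose that Eq.(\ref{class}) holds with $r=r^{(d')}(u-v)$. For fixed $v$ it can be solved for $\Ad h(u)$, which therefore extends to an $N\Lambda$-periodic meromorphic function. Since $v$ can be varied, this function has no poles, so it is constant. By Eq.(\ref{rchar}) it carries the pair $A,B$ for $d$ into the pair for $d'$, up to scalars. Comparing their commutators gives $\epsilon^d=\epsilon^{d'}$.
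\end{proof}

\section{The gauges independent of the momenta}

For gauges of the kind used in [3,4,7], the nondegeneracy assumption can be dropped.

\begin{theorem}
Let $N\ge3$, and let $L=k(u;q)L_R(u)k^{-1}(u;q)$, with $k$ holomorphic and invertible on some open set. If $L$ satisfies Eq.(\ref{Skl}) with any numerical $r$, then $r$ is nondegenerate, and Theorem 2 holds with $d=1$ or $d=N-1$. Both values occur.
\end{theorem}

\begin{proof}
\emph{Nondegeneracy.} Let $g=\Phi\Delta^{-1}$, and let $e_{ij}$ be the matrix units. Put
\[
\mathcal A_j=k^{-1}\partial_{q_j}k-g^{-1}\partial_{q_j}g,\qquad
s=\Ad(k_1k_2)^{-1}r-\Ad(g_1g_2)^{-1}r^{(1)} .
\]
In tensor products the first factor is taken at $u$ and the second at $v$. Transform the brackets of $L$ and of $L^{(1)}$ back to the gauge of $L_R$ and subtract them. Since $\partial_{p_j}L_R=L_Re_{jj}$, we get
\begin{equation}\label{s}
[s,L_R\otimes L_R]=\sum_j\big(L_Re_{jj}\otimes[\mathcal A_j,L_R]-[\mathcal A_j,L_R]\otimes L_Re_{jj}\big).
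\end{equation}
Put $t=s-\sum_j(e_{jj}\otimes\mathcal A_j-\mathcal A_j\otimes e_{jj})$ and $F_j=C^{-1}e_{jj}C-e_{jj}$. With $L_R=Ce^p$, Eq.(\ref{s}) becomes
\begin{equation}\label{t}
\Ad(e^p\otimes e^p)\,t=\Ad(C\otimes C)^{-1}t+\sum_j\big(F_j\otimes C^{-1}\mathcal A_jC-C^{-1}\mathcal A_jC\otimes F_j\big).
\end{equation}
Neither $t$ nor the right side depends on $p$. So the left side equals $t$, and $t$ is a diagonal tensor plus $\sum_{i\ne j}t_{ij}\,e_{ij}\otimes e_{ji}$.

The matrices $e_{aa}C$ and $C^{-1}e_{aa}$ are orthogonal to every $F_j$ for the trace form. Pairing Eq.(\ref{t}) with $e_{aa}C\otimes e_{bb}C$, $a\ne b$, gives
\[
t_{ba}\,C_{ab}(u)C_{ba}(v)=t_{ab}\,C_{ba}(u)C_{ab}(v).
\]
Pairing it with $C^{-1}e_{aa}\otimes C^{-1}e_{bb}$ gives the same relation with $C^{-1}$ in place of $C$. By Eq.(\ref{fact}), $C^{-1}$ is obtained from $C$ by the substitution $(u,\gamma)\to(u+N\gamma,-\gamma)$. The two relations therefore force $t_{ab}=0$, unless
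\[
\frac{\sigma(u+\gamma+q_{ba})\,\sigma(u+(N-1)\gamma-q_{ba})}{\sigma(u+\gamma-q_{ba})\,\sigma(u+(N-1)\gamma+q_{ba})}
\]
is independent of $u$. For generic $q$ it is not, because $(N-2)\gamma\notin\Lambda$.

Thus $t$ is diagonal, and so is the polar part of $s$ at $u=v$. By Eq.(\ref{s}), its leading coefficient commutes with $L_R(u)\otimes L_R(u)$. That matrix generically has no zero entry, so the coefficient is a scalar. Subtracting scalars repeatedly, we find that $s$ is regular at $u=v$. Hence, up to scalars, $r$ is $P/(u-v)$ plus a regular term. It is nondegenerate, and $c=1$.

\emph{The value of $d$.} By Theorem 2 we may assume $L\in\mathcal T_d$ and $r=r^{(d)}$. The matrix $L$ is linear in the $e^{p_j}$, so its residue has the form $S=\sum e^{p_j}S_j(q)$. In a linear space of matrices of rank at most one, the nonzero elements have a common image or a common kernel.

Suppose first that the image of $S$ is spanned by a vector $w(q)$. Let $L^0$ and $r^0$ be the constant terms of $L$ and $r$ at $0$. Taking residues in Eq.(\ref{Skl}) gives, as in [6],
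\[
\{S_1,S_2\}=[r^0,S_1S_2]+[P,L^0_1S_2].
\]
Multiply on the left by $\mu\otimes\mu'$, where the covectors $\mu,\mu'$ annihilate $w$ at the given point. The left side vanishes, because $\mu\,\delta S$ and $\mu'\delta S$ involve only the $\delta q_j$. What remains is
\[
(\mu\otimes\mu')\,r^0\,(w\otimes w)=0 .
\]
The map to $\mathcal T_d$ is open, so this holds for an open set of $w$, and hence for all $w$. In particular, the matrix element
\[
f(u)=(\langle-1|\otimes\langle1|)\,r^{(d)}(u)\,(|0\rangle\otimes|0\rangle)
\]
vanishes at $u=0$. By Eq.(\ref{rchar}), $f(u+1)=\epsilon^{-d}f(u)$ and $f(u+N\tau)=f(u)$. Modulo $\Z+N\tau\Z$, the function $f$ has a single simple pole, at $\tau$. Its only zero is therefore $(d+1)\tau$. Thus $d=N-1$.

By Eq.(\ref{rchar}), transposing both factors turns $r^{(d)}$ into $r^{(N-d)}$. So $L\mapsto L^t$ maps $\mathcal T_d$ to $\mathcal T_{N-d}$ and reverses the sign of the bracket. Applying the previous argument to $L^t$ shows that a common kernel forces $d=1$.

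\emph{Both values occur.} The value $d=1$ is given by Eq.(\ref{fact}). For $d=N-1$, put
\[
e^{p'_j}=e^{p_j}\prod_{k\ne j}\frac{\sigma(q_{jk}+\gamma)}{\sigma(q_{jk}-\gamma)} .
\]
The shift $p'-p$ is a gradient, so $(p,q)\mapsto(p',-q)$ reverses the sign of $\omega$. It also preserves each $b_j$. Write Eq.(\ref{LR}) as $L_R=C_0\diag(b_j)$. Then $C_0(-q)^t=C_0(q)$, so
\[
L_R(u;p',-q)^t=C_0^{-1}L_R(u;p,q)\,C_0 .
\]
Hence $L^{(1)}(u;p',-q)^t$ is a coordinate gauge transform of $L_R$. The two changes of sign cancel, and its r-matrix is $r^{(N-1)}$.
\end{proof}

\section*{Discussions}

For $N=2$, the r-matrix of [3] is the only nondegenerate one of difference form, up to the equivalences of Theorem 2. For $N=3,4,6$ the list consists of the structure of [4] and its transpose. For every other $N$ there are further structures, and none of them can be reached by a coordinate gauge. The first is $N=5$, $d=2$.

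We have treated only the bracket (\ref{Skl}), under the condition (\ref{gen}). Degenerate r-matrices in momentum-dependent gauges are not classified here, nor are quadratic brackets with several numerical matrices. It would also be interesting to quantize $L^{(d)}$ for $1<d<N-1$, and to carry out the classification for the trigonometric and rational models.

\end{document}
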